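\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\e}{\varepsilon}

\begin{document}

\title[Two-generator embeddings and equations of bounded length]
{Two-generator embeddings and equations of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cummins and Ivanov proved that, for every $n$, a countable group embeds in a 2-generated group in which no further quadratic equation of length at most $n$ becomes solvable. We give a short proof that uses normal forms in an amalgamated product in place of diagrams on surfaces and small cancellation. It applies equally to nonquadratic equations and to systems of equations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Higman, Neumann and Neumann \cite{HNN}, each countable group is a subgroup of a 2-generated group. Cummins and Ivanov \cite{CI} showed that the larger group can be chosen so that unsolvable quadratic equations of bounded length remain unsolvable. The aim of this note is to give a simpler proof of their theorem.

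Let us fix the terminology. Countable groups may be finite. An {\em equation} over a group $G$ has the form $W=1$, where
\begin{equation}\label{eW}
W = e_0 X_{i_1}^{\e_1} e_1 \cdots X_{i_\ell}^{\e_\ell} e_\ell ,
\end{equation}
the $X_i$ are variables, $e_j \in G$, $\e_j = \pm 1$ and $\ell \ge 1$. The number $\ell$ is the {\em length} of the equation, and the length of a system is the sum of the lengths of its equations. An equation is {\em quadratic} if each of its variables occurs exactly twice. Given an embedding $\mu : G \to H$, we regard equations over $G$ as equations over $H$ by applying $\mu$ to their coefficients.

\begin{thm}\label{thm1}
For every countable group $G$ and every integer $n \ge 1$, there are a group $H = \langle h_1, h_2 \rangle$ and an embedding $\mu_n : G \to H$ such that a system of equations over $G$ of length at most $n$ is solvable in $H$ if and only if it is solvable in $G$.
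\end{thm}

The case of a single quadratic equation is \cite[Theorem 1.1]{CI}. Our embedding is explicit, and the supplementary properties in \cite[Theorem 1.2]{CI} can be read off from it.

\begin{thm}\label{thm2}
Let $W_1=1, W_2=1, \dots$ be equations over $G$, each of length at most $n$ and solvable in $G$. In Theorem~\ref{thm1} one can also arrange the following.

{\rm (a)} Each equation $W_i=1$ has a solution in $H$ given by words in $h_1, h_2$ of total length at most $\kappa n^4 i$, where $\kappa$ is an absolute constant.

{\rm (b)} If $G$ is given by a recursively enumerable presentation and the sequence $(W_i)$ is computable, then $H$ has a decidable set of defining relations in $h_1, h_2$, and $\mu_n$ is computable.
\end{thm}

The hypothesis on $(W_i)$ in (b) is easily met: from a recursively enumerable presentation one can computably list all solvable quadratic equations of length at most $n$.

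Cummins and Ivanov asked whether their theorem extends to arbitrary equations of bounded length, and whether the bound can be removed for quadratic equations. Theorem~\ref{thm1} answers the first question positively. The answer to the second is negative. Indeed, let $G = (\mathbb Z/2\mathbb Z)^3$ lie in a 2-generated group $H$. The subgroup generated by the squares of $H$ has index at most $4$, so it contains an element $g \ne 1$ of $G$. For some $k$, the quadratic equation $X_1^2 \cdots X_k^2 g^{-1} = 1$ is then solvable in $H$ but not in $G$. Rank arguments of this kind are familiar from the study of verbally closed subgroups \cite{MR}.

\smallskip

The proof in \cite{CI} substitutes small cancellation words for the generators of $G$, turns a solution into a diagram on a surface, and counts contiguity subdiagrams by means of the Euler characteristic. Earlier, a similar substitution was shown to preserve conjugacy, see Ol'shanskii and Sapir \cite{OS} and the references there. We embed instead a large direct power $G^N$, with $G$ as its diagonal. We construct a map $H \to G^N$ that fixes $G^N$ and respects any given product in all but at most $21$ coordinates. A short system involves few products, so one coordinate respects them all, and that coordinate carries a solution in $H$ to a solution in $G$.

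The ingredients have the following sources. Absorbing infinitely many generators by identifying two free subgroups is the idea of \cite{HNN}. Almost multiplicative maps defined syllable by syllable on a free product, with values in a group with a bi-invariant metric, are due to Rolli \cite[Sect.~5]{R1}, \cite{R2}; see also Thom \cite[Lemma 5.1]{T}. Lemma~\ref{glue} is Rolli's argument carried over to amalgamated products (compare \cite[Sect.~3.2]{R2}), and the map $f_0$ in Lemma~\ref{map} is one of his maps. Hull and Osin \cite{HO} extend real quasimorphisms from a subgroup to show that its stable commutator length is undistorted, which is close in spirit to our argument. These results are not assumed below. We use only the normal form theorem for amalgamated products and elementary facts about free groups.

\section{Maps of Bounded Defect}

Let $N \ge 1$ and $\Gamma = G^N$. For $s, s' \in \Gamma$, let $d(s,s')$ be the number of coordinates in which $s$ and $s'$ differ. The metric $d$ is invariant under left and right multiplication.

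A map $f$ from a group $K$ to $\Gamma$ has {\em defect at most $D$} if $d(f(xy), f(x)f(y)) \le D$ for all $x, y \in K$. By induction, such a map satisfies
\begin{equation}\label{eD}
d\bigl( f(x_1 \cdots x_m),\, f(x_1) \cdots f(x_m) \bigr) \le (m-1) D .
\end{equation}
Let $C$ be a subgroup of $K$. We call $f$ a {\em $C$-map} if
$$
f(x^{-1}) = f(x)^{-1} \quad \text{and} \quad f(cx) = f(c) f(x) \qquad (x \in K, \ c \in C).
$$
Then $f(1)=1$ and, by taking inverses, $f(xc) = f(x) f(c)$.

We recall the normal form theorem for $K = A *_C B$, see \cite[Ch.~I, \S 1]{S}. The groups $A$ and $B$ embed in $K$ and intersect in $C$. A product $x_1 \cdots x_m$, $m \ge 1$, is {\em reduced} if its factors lie alternately in $A \setminus C$ and $B \setminus C$. The values of reduced products are exactly the elements of $K \setminus C$. Two reduced products with the same value have the same number of factors and differ by a substitution $x_i \mapsto c_{i-1}^{-1} x_i c_i$, where $c_i \in C$ and $c_0 = c_m = 1$.

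\begin{lem}\label{glue}
Suppose that two $C$-maps $A \to \Gamma$ and $B \to \Gamma$, both denoted $f$, agree on $C$ and have defect at most $D$. Then the rule
$$
f(x_1 \cdots x_m) = f(x_1) \cdots f(x_m) \quad \text{for reduced products}
$$
extends them to a $C$-map $A *_C B \to \Gamma$ of defect at most $D$.
\end{lem}

\begin{proof}
The extension is well defined because $f(c_{i-1}^{-1} x_i c_i) = f(c_{i-1})^{-1} f(x_i) f(c_i)$. It is a $C$-map because $x_m^{-1} \cdots x_1^{-1}$ and $(c x_1) x_2 \cdots x_m$ are again reduced.

We compare $f(xy)$ with $f(x) f(y)$. They are equal if $x$ or $y$ lies in $C$. Otherwise take reduced products $x = x_1 \cdots x_m$, $y = y_1 \cdots y_r$ and use induction on $m$. If $x_m$ and $y_1$ lie in different factors, we again have equality. Suppose that they lie in the same factor, and put
$$
x' = x_1 \cdots x_{m-1}, \qquad t = x_m y_1, \qquad y' = y_2 \cdots y_r .
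$$
If $t \notin C$, then $f(xy) = f(x') f(t) f(y')$, so the distance in question equals $d(f(t), f(x_m) f(y_1)) \le D$. If $t \in C$, then $f(y_1) = f(x_m^{-1} t) = f(x_m)^{-1} f(t)$. Hence $f(x) f(y) = f(x') f(ty')$, while $xy = x' \cdot ty'$, and the claim follows from that for the pair $x'$, $ty'$.
\end{proof}

\section{A Subgroup of the Free Group}

Let $F$ be the free group on $a, b$. A {\em syllable} of a reduced word is a maximal subword of the form $a^k$ or $b^k$, $k \ne 0$. For each integer $k \ne 0$, put
$$
u_k = a^k b^k a^k ,
$$
so that $u_{-k} = u_k^{-1}$. From now on, $C = \langle u_1, u_2, \dots \rangle$. If $k_j + k_{j+1} \ne 0$ for all $j$, then
\begin{equation}\label{eU}
u_{k_1} u_{k_2} \cdots u_{k_m} = a^{k_1} b^{k_1} a^{k_1+k_2} b^{k_2} \cdots a^{k_{m-1}+k_m} b^{k_m} a^{k_m} ,
\end{equation}
and the word on the right is reduced. Thus $u_1, u_2, \dots$ is a free basis of $C$.

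\begin{lem}\label{cosets}
{\rm (a)} If $x \in F$ and $x c x^{-1} \in C$ for some $c \in C \setminus \{1\}$, then $x \in C$.

{\rm (b)} There is a set $R \subset F \setminus C$ such that each element of $F \setminus C$ has a unique expression $c r^{\e} c'$ with $c, c' \in C$, $r \in R$ and $\e = \pm 1$.
\end{lem}

\begin{proof}
(a) By \eqref{eU}, in the reduced word of an element of $C$, the prefix preceding a syllable $b^k$ belongs to $C a^k$. Replacing $c$ by a large power, we may assume that it has as many $b$-syllables as we wish. So we can write its reduced word as $p b^k q$, where $b^k$ is a syllable and both $p$ and $q$ are longer than $x$. Then $b^k$ remains a syllable when $(xp) b^k (q x^{-1})$ is reduced. Hence both $p$ and $xp$ belong to $C a^k$, and $x \in C$.

(b) Let $x \notin C$ and $c, c' \in C$. By (a), $c x c' = x$ forces $c = c' = 1$, so each element of $CxC$ has a unique expression $c x c'$. Moreover, $CxC \ne Cx^{-1}C$. Indeed, if $x^{-1} = c x c'$, then $(xc)^2 = (c')^{-1} c \in C$. This square is nontrivial, as $F$ is torsion-free, and it commutes with $xc \notin C$, contrary to (a). Thus the double cosets other than $C$ fall into pairs $CxC$, $Cx^{-1}C$. Let $R$ contain one element from the union of each pair.
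\end{proof}

\begin{lem}\label{map}
Let $s_1, s_2, \ldots \in \Gamma$ satisfy $d(s_i, 1) \le 1$. Then there is a $C$-map $f : F \to \Gamma$ of defect at most $21$ such that $f(u_i) = s_i$ for all $i \ge 1$.
\end{lem}

\begin{proof}
Put $s_0 = 1$ and $s_{-i} = s_i^{-1}$. The maps $a^k \mapsto 1$ and $b^k \mapsto s_k$ are $\{1\}$-maps of defect at most $3$. Lemma~\ref{glue} extends them to a $\{1\}$-map $f_0$ on $F = \langle a \rangle * \langle b \rangle$ of defect at most $3$. It sends the element \eqref{eU} to $s_{k_1} \cdots s_{k_m}$, so its restriction to $C$ is the homomorphism given by $u_i \mapsto s_i$.

Let $f = f_0$ on $C$ and, in the notation of Lemma~\ref{cosets}(b), let
$$
f(c r^{\e} c') = f_0(c) f_0(r^{\e}) f_0(c') .
$$
Since $f_0$ preserves inverses and is a homomorphism on $C$, this is a $C$-map. By \eqref{eD}, $d(f(x), f_0(x)) \le 6$ for all $x \in F$. Hence the defect of $f$ is at most $3 + 3 \cdot 6 = 21$.
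\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N = 42n+1$ and $\Gamma = G^N$. Take a sequence $g_1, g_2, \dots$ that generates $G$, repetitions being allowed. Put $s_1 = s_2 = 1$. For $k \ge 1$ and $1 \le j \le N$, let $s_{2+(k-1)N+j} \in \Gamma$ have $g_k$ in coordinate $j$ and $1$ elsewhere. The elements $s_i$ generate $\Gamma$, and $d(s_i,1) \le 1$.

Let $Q$ be the free group on $\alpha, \beta$, and let $\gamma = \alpha \beta \alpha^{-1}$. The elements $\alpha^2, \beta, \gamma$ form the Schreier basis of a subgroup of index $2$ in $Q$. Therefore the elements
$$
v_1 = \alpha^2, \qquad v_i = \gamma^{i-2} \beta \gamma^{2-i} \quad (i \ge 2)
$$
freely generate a subgroup of $Q$. Projecting to $Q$, we see that the elements $s_i v_i$ freely generate a subgroup of $\Gamma \times Q$. We identify this subgroup with $C$ and form
\begin{equation}\label{eH}
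H = F *_C (\Gamma \times Q), \qquad \text{where } u_i = s_i v_i \text{ for } i \ge 1 .
\end{equation}
Define the embedding $\mu_n : G \to \Gamma \le H$ by $\mu_n(g) = (g, \dots, g)$. Since $s_1 = s_2 = 1$, the relations in \eqref{eH} give
\begin{equation}\label{eG}
b = a^{-1} \alpha^2 a^{-1}, \qquad \beta = a^2 b^2 a^2, \qquad s_i = u_i v_i^{-1} .
\end{equation}
Hence $H$ is generated by $h_1 = a$ and $h_2 = \alpha$.

The map $f : F \to \Gamma$ of Lemma~\ref{map} and the projection $\Gamma \times Q \to \Gamma$ are $C$-maps. They agree on $C$, because both send $u_i = s_i v_i$ to $s_i$. By Lemma~\ref{glue}, they extend to a map $f : H \to \Gamma$ that has defect at most $21$, preserves inverses and is the identity on $\Gamma$.

A system solvable in $G$ is clearly solvable in $H$. Conversely, let $X_i \mapsto t_i \in H$ solve a system of length at most $n$. For an equation \eqref{eW} of the system, this solution writes $1$ as a product of $2\ell+1$ elements of $H$. By \eqref{eD}, the element
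\begin{equation}\label{eS}
\mu_n(e_0) f(t_{i_1})^{\e_1} \mu_n(e_1) \cdots f(t_{i_\ell})^{\e_\ell} \mu_n(e_\ell)
\end{equation}
differs from $f(1) = 1$ in at most $42 \ell$ coordinates. The whole system thus excludes at most $42n < N$ coordinates, so there is a coordinate $j$ in which all the elements \eqref{eS} are trivial. The $j$th coordinates of the elements $f(t_i)$ solve the system in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Fix a sequence of generators of $G$, and arrange $g_1, g_2, \dots$ in blocks of $n+1$ terms. The $i$th block consists of the $i$th generator and the at most $n$ entries of a solution of $W_i=1$, padded with $1$'s.

Let $| \cdot |$ denote word length in $h_1, h_2$. From \eqref{eG} we get $|b| \le 4$, $|\beta| \le 12$ and $|\gamma| \le 14$, whence $|s_i| \le |u_i| + |v_i| \le 6i + 28i = 34i$. The element $\mu_n(g_k)$ is a product of $N$ elements $s_i$ with $i \le 2kN$, so $|\mu_n(g_k)| \le 68 N^2 k$. The chosen solution of $W_i=1$ consists of at most $n$ elements $g_k$ with $k \le 2ni$. Its total length in $H$ is therefore at most $136 N^2 n^2 i \le 136 \cdot 43^2 \, n^4 i$.

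(b) Use the generators of the given presentation in (a). Words trivial in $G$ can be enumerated, so exhaustive search finds a solution of each equation $W_i=1$. Thus the $g_k$ can be taken to be a computable sequence of words. Then \eqref{eH} yields a recursively enumerable presentation of $H$ on $a, b, \alpha, \beta$ and $N$ copies of the generators of $G$. Each of the latter generators is some $s_i$, so \eqref{eG} expresses all generators effectively in terms of $h_1, h_2$. In particular, $\mu_n$ is computable. Eliminating the other generators, we obtain a recursive enumeration of defining relators in $h_1, h_2$. The usual padding trick makes this set decidable: discard the freely trivial relators and replace the $k$th remaining one by a reduced conjugate of length at least $k$.
\end{proof}

\end{document}
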